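\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}

\title{Stable polylogarithms and sections of flat vector bundles with integral monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\res}{res}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sus}{\Sigma^\infty_+}
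\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
By a theorem of Sullivan, a flat real vector bundle with monodromy in $\GL_n(\ZZ)$ has torsion Euler class. We study the higher obstructions to a nowhere vanishing section. All stable obstructions vanish on an explicit finite covering. With a polylogarithm in stable cohomotopy we also remove the first unstable ones. Over a finite complex of dimension at most $4n-7$ ($n\ge4$ even) or $3n-5$ ($n\ge3$ odd), the bundle has a nowhere vanishing section on a finite covering. For $n\le 6$, and for symplectic monodromy of rank at most $14$, no restriction on the base is needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In 1975 Sullivan \cite{Sullivan} proved that a flat real vector bundle whose monodromy preserves a lattice has torsion Euler class. The lattice is essential, as Milnor's flat bundles over surfaces show \cite{Milnor}. In the same year Deligne and Sullivan \cite{DS} proved that every flat complex vector bundle over a finite complex becomes trivial on a finite covering. For real bundles this fails even stably, by a theorem of Millson \cite{Millson}.

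The Euler class is only the first obstruction to a nowhere vanishing section. For a bundle of rank $n$ its vanishing gives a section over the $n$-skeleton, whereas the virtual cohomological dimension of $\GL_n(\ZZ)$ is $n(n-1)/2$. So Sullivan's theorem leaves the geometric question open: \emph{does every flat real vector bundle with integral monodromy have a nowhere vanishing section on a finite covering?}

We show that the answer is yes in all ranks $n\le 6$, and for symplectic monodromy in all ranks $n\le 14$ (Theorems \ref{thm:small} and \ref{thm:symplectic}). In particular, for $g\le 7$ one can continuously choose a non-zero holomorphic $1$-form on all principally polarized abelian varieties of dimension $g$ with level $10$ structure. In arbitrary rank the answer is yes over finite complexes of dimension at most $4n-7$ if $n\ge4$ is even, and at most $3n-5$ if $n\ge3$ is odd (Theorems \ref{thm:even} and \ref{thm:odd}). Stable methods alone reach only dimension $2n-3$.

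We also settle the stable form of the question in all ranks and dimensions (Theorem \ref{thm:stable}). The Euler class in stable cohomotopy, and with it the Euler class in every cohomology theory, vanishes on a covering of degree $(2^n-1)(3^n-1)$. Before passing to a covering, the primes $\ell$ which can divide its order are exactly those with $\ell-1\mid n$.

Here is the argument which leads beyond the stable range. Let $T$ be the flat torus bundle and $d$ a non-zero torsion section. The sphere bundle $S$ sits in $T$ around the zero section, and over $S$ our vector bundle has a tautological nowhere vanishing section. Up to denominators, a polylogarithm with poles at $0$ and $d$ extends it to a \emph{stable} section over $T\setminus(0\cup d)$. The first obstruction to destabilizing this extension vanishes on $S$. By the residue theorem it then has no pole at $d$ either, so it is a class on all of $T$ which vanishes at $0$. Such a class vanishes at every torsion section, up to torsion that we can control. So the value of the polylogarithm at a torsion section is unobstructed.

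Cohomology classes on a punctured torus bundle which are given by their residues, and are then evaluated at torsion sections, come from the work of Nori \cite{Nori} and of Beilinson, Kings and Levin \cite{BKL}. Their relation to Sullivan's theorem, with integral coefficients, is developed by Bergeron, Charollois and Garc\'ia \cite{BCG}. Lower bounds for the order of the Euler class are due to Eckmann and Mislin \cite{EM}. Rational vanishing theorems for bundles of other aspherical manifolds are proved in \cite{HLLR}. These results concern ordinary cohomology, and we know of no earlier ones on the higher obstructions. For the Euler class in stable cohomotopy we refer to \cite{CJ} and \cite{Crabb}. The proof of our stable theorem is an adaptation of Sullivan's comparison of the zero section with the torsion points. The main new step is the unstable one, which uses the Goodwillie tower \cite{Goodwillie} and the computation of its layers by Arone and Mahowald \cite{AM}.

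We do not answer the geometric question in full. For $n\ge 7$, general integral monodromy and bases of larger dimension it remains open. Remark \ref{rem:limit} explains where the method stops.

\section{The stable polylogarithm}

\subsection{Spectra over a base}

In Sections 1 and 2, $B$ is a connected finite CW complex and $L$ is a local system on $B$ of free abelian groups of rank $n\ge2$. We put
\[
V:=L\otimes\RR,\qquad T:=V/L,
\]
and write $\pi:S\to B$ for the sphere bundle of $V$ and $T[N]\subset T$ for the bundle of $N$-torsion points. We identify a section of $T$ with its image. When we pass to a finite covering of $B$, we treat its components one at a time and keep the notation.

A \emph{spectrum over $B$} is a local system of spectra, that is, a parametrized spectrum as in \cite{MS}. All constructions are made fibrewise. For a spectrum $\cE$ over $B$ and a space $X$ over $B$, let $\Gamma(X,\cE)$ be the spectrum of sections of the pull-back of $\cE$, and put
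\[
\cE^i(X):=\pi_{-i}\Gamma(X,\cE).
\]
This is a cohomology theory on spaces over $B$. If $X\to B$ is a fibration, then $\cE^0(X)$ is the group of homotopy classes of maps $\Sus X\to\cE$ over $B$.

Suppose that $X$ has the homotopy type of a finite complex. If the homotopy groups of $\cE$ are finitely generated, then so is $\cE^i(X)$, by induction over the cells. If they are finite of order dividing a power of $N$, the same holds for $\cE^i(X)$.

Let $\bS$ be the constant sphere spectrum and $R_0:=\bS^0(B)$. All the groups $\cE^i(X)$ are $R_0$-modules. Restriction to a point gives a homomorphism $R_0\to\ZZ$ with finite kernel.

Let $S^V$ be the suspension spectrum of the one-point compactification of $V$, and put $\cA:=\Sigma^{-1}S^V$. This is an invertible spectrum over $B$, so its ring of endomorphisms is $R_0$. There is a cofibre sequence
\begin{equation}\label{eq:cofibre}
\cA\to\Sus S\to\bS\xrightarrow{\gamma}\Sigma\cA .
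\end{equation}

\begin{definition}
The class $\gamma=\gamma(V)\in\cA^1(B)$ is the \emph{stable Euler class} of $V$.
\end{definition}

The Euler class of $V$ in a multiplicative cohomology theory is the image of $\gamma$ under the unit map. If $\gamma=0$, then \eqref{eq:cofibre} splits, so $\pi^*:\cE^i(B)\to\cE^i(S)$ is injective for every $\cE$. In general \eqref{eq:cofibre} gives an exact sequence
\begin{equation}\label{eq:gysin}
\cA^0(B)\xrightarrow{\pi^*}\cA^0(S)\xrightarrow{\res}R_0 .
\end{equation}

\subsection{Group rings of torus bundles}

Let $X$ be a connected finite complex and $H\to X$ a bundle of connected infinite loop spaces, for example a bundle of tori. The addition on $H$ makes
\[
R(H):=\pi_0\Gamma(X,\Sus H)
\]
a commutative ring. A section $w$ of $H$ defines an element $[w]$, and $[w+w']=[w][w']$. Restriction to a point gives a homomorphism $R(H)\to\ZZ$, which we call the \emph{rank}.

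\begin{lemma}\label{lem:nil}
The elements of rank $0$ form a nilpotent ideal. In particular, an element of rank $N\neq0$ is a unit in $R(H)[1/N]$.
\end{lemma}

\begin{proof}
Cover $X$ by open sets $U_1,\dots,U_r$ which are contractible in $X$. An element of rank $0$ vanishes on each $U_i$, so it lifts to the relative group of each pair $(X,U_i)$. A product of $r$ such elements therefore lifts to the relative group of $(X,\bigcup U_i)$, which is zero.
\end{proof}

We put $R:=R(T)$. This is an $R_0$-algebra with unit $[0]$. A finite covering $D\to B$ has a transfer $\bS\to\Sus D$. Composing with $\Sus D\to\bS$ gives an element $\chi(D)\in R_0$ whose rank is the degree of $D$. If $D$ is contained in $T$, composing with the inclusion gives an element $[D]\in R$.

\begin{proposition}\label{prop:torsion}
For every subcovering $D\subset T[N]$ one has $[D]=\chi(D)[0]$ in $R[1/N]$.
\end{proposition}

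\begin{proof}
Put $G:=T[N]$. The transfer of $D\times_BG$ is the product of the transfers of $D$ and $G$. The automorphism $(x,g)\mapsto(x,x+g)$ of $D\times_BG$ turns the addition map into the second projection. Hence
\[
[D][G]=\chi(D)[G].
\]
The element $[G]$ has rank $N^n$, so it is a unit in $R[1/N]$ by Lemma \ref{lem:nil}.
\end{proof}

\begin{corollary}\label{cor:values}
Let $t$ be a section of $T[N]$. Then $[t]-[0]$ is killed by a power of $N$. For every spectrum $\cE$ over $B$ and every $h\in\cE^0(T)$, the same holds for $t^*h-0^*h$.
\end{corollary}

\begin{proof}
The first claim is the case $D=t$ of the proposition. The second follows because $t^*h$ is the composite of $[t]:\bS\to\Sus T$ with $h:\Sus T\to\cE$.
\end{proof}

\subsection{Cohomology of the punctured torus bundle}

The vertical tangent bundle of $T\to B$ is the pull-back of $V$. Fibrewise Atiyah duality (\cite[Part II]{CJ}, \cite[Chapters 18--19]{MS}) therefore gives, for every spectrum $\cF$ over $B$, an isomorphism
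\begin{equation}\label{eq:duality}
(S^V\wedge\cF)^i(T)\cong\pi_{-i}\Gamma(B,\Sus T\wedge\cF).
\end{equation}
For a finite covering $D\subset T$, the Thom isomorphism and duality for $D$ give
\begin{equation}\label{eq:supports}
(S^V\wedge\cF)^i(T,T\setminus D)\cong\cF^i(D)\cong\pi_{-i}\Gamma(B,\Sus D\wedge\cF).
\end{equation}
Under these isomorphisms, the map which forgets supports is induced by the inclusion $D\subset T$.

Taking $\cF=\bS$, we get $\cA^1(T)\cong R$, and $[D]$ corresponds to the Thom class of $D$. The long exact sequence of the pair $(T,T\setminus D)$ contains
\begin{equation}\label{eq:localization}
\cA^0(T\setminus D)\xrightarrow{\res}\bS^0(D)\to R .
\end{equation}
Suppose that the zero section is a component of $D$. We then embed $S$ in $T\setminus D$ as the boundary of a small disc bundle around it. We fix signs so that the residue of a class at $0$ is the residue \eqref{eq:gysin} of its restriction to $S$.

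The next statement is the residue theorem for a single pole.

\begin{proposition}\label{prop:onepole}
Let $d$ be a section of $T$ and $\cE$ a spectrum over $B$. Then the restriction $\cE^0(T)\to\cE^0(T\setminus d)$ is surjective.
\end{proposition}

\begin{proof}
Write $\cE=S^V\wedge\cF$. By \eqref{eq:duality} and \eqref{eq:supports}, the map $\cE^1(T,T\setminus d)\to\cE^1(T)$ is induced by $d:B\to T$. It has a left inverse, induced by the projection $T\to B$. Now use the long exact sequence of the pair.
\end{proof}

\subsection{The stable polylogarithm and the Euler class}

\begin{proposition}\label{prop:pol}
Let $d$ be a nowhere vanishing section of $T[N]$. There is a power $N^i$ such that every $w\in\cA^0(S)$ with $\res(w)\in N^iR_0$ extends to a class in $\cA^0(T\setminus(0\cup d))$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:values} we can choose $i$ with $N^i([0]-[d])=0$. Put $r:=\res(w)$. Then $r[0]-r[d]=0$. By \eqref{eq:localization} there is a class $g\in\cA^0(T\setminus(0\cup d))$ with residue $r$ at $0$ and $-r$ at $d$. By \eqref{eq:gysin} we have $g|_S-w=\pi^*c$ for some $c\in\cA^0(B)$. Subtract the pull-back of $c$ from $g$.
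\end{proof}

\begin{definition}
We call such an extension of $w$ a \emph{stable polylogarithm} with poles at $0$ and $d$.
\end{definition}

Unlike the classes of \cite{BKL}, it need not be unique. We will only use its existence.

\begin{theorem}\label{thm:stable}
The stable Euler class $\gamma$ of $V$ has the following properties.
\begin{enumerate}
\item If $T[N]\setminus0$ contains a covering of $B$ of degree $e\ge1$, then $\gamma$ is killed by a power of $Ne$.
\item If $T[p]$ and $T[q]$ have nowhere vanishing sections for two different primes $p,q$, then $\gamma=0$. In particular, $\gamma$ always vanishes on a covering of degree $(2^n-1)(3^n-1)$.
\item The class $\gamma$ has finite order, and every prime $\ell$ dividing this order satisfies $\ell-1\mid n$. Every such prime occurs for some $B$ and $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $D$ be the covering. The map $0^*:R\cong\cA^1(T)\to\cA^1(B)$ is $R_0$-linear. It sends $[0]$ to $\gamma$, the restriction of the Thom class to the zero section. It sends $[D]$ to zero, because $D$ does not meet the zero section. By Proposition \ref{prop:torsion}, $\chi(D)\gamma$ vanishes after inverting $N$. By Lemma \ref{lem:nil} for the trivial group, $\chi(D)$ is a unit in $R_0[1/e]$.

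(2) By (1), $\gamma$ is killed by a power of $p$ and by a power of $q$. The covering $(T[2]\setminus0)\times_B(T[3]\setminus0)$ of $B$ has the stated degree, and over it the required sections exist.

(3) Applying (1) to $D=T[N]\setminus0$, we see that a power of $N(N^n-1)$ kills $\gamma$ for every $N\ge2$. If $\ell-1\nmid n$, take for $N$ a primitive root modulo $\ell$. Then $N(N^n-1)$ is prime to $\ell$.

If $\ell-1\mid n$, let $\ZZ/\ell$ act on $\ZZ[\zeta_\ell]^{n/(\ell-1)}$ through $\zeta_\ell$. Let $B$ be the $(n+1)$-skeleton of the infinite lens space $B\ZZ/\ell$. The action on the unit sphere is free, so the Euler class modulo $\ell$ generates $H^n(B,\ZZ/\ell)\ne0$. Hence $\ell$ divides the order of $\gamma$.
\end{proof}

\section{Unstable obstructions}

In this section $n\ge3$, and $m:=n-1$ is the dimension of the fibres of $S$.

\subsection{Stable sections}

Let $Q\to B$ be the fibrewise homotopy fibre of $\Omega^\infty\Sus S\to\Omega^\infty\bS$ over the unit $1$. Its fibres are equivalent to $\Omega^\infty\Sigma^\infty S^m$, and there is a natural map
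\[
\iota:S\to Q .
\]

\begin{definition}
A \emph{stable section} over a space $X\to B$ is a homotopy class of maps $X\to Q$ over $B$.
\end{definition}

By \eqref{eq:cofibre}, stable sections over $X$ exist if and only if $\gamma$ vanishes on $X$. They then form a torsor under $\cA^0(X)$, which we write additively. We regard $\iota$ as a stable section over $S$.

Let $z_0$ be a stable section over $B$. We use the same letter for its pull-backs. It splits \eqref{eq:cofibre}, and $\iota-z_0:\Sus S\to\cA$ is the corresponding projection. Hence
\begin{equation}\label{eq:resone}
\res(\iota-z_0)=1 .
\end{equation}

Cohomology classes on $Q$ depend polynomially on the stable section at which they are evaluated.

\begin{lemma}\label{lem:polynomial}
Let $\cE$ be a spectrum over $B$, let $o\in\cE^0(Q)$, and let $w,w'\in\cA^0(S)$. Then there are finitely many elements $c_{ij}\in\cE^0(S)$ such that for all $k,k'\in\ZZ$
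\[
(\iota+kw+k'w')^*o=\sum_{i,j\ge0}\binom{k}{i}\binom{k'}{j}c_{ij}.
\]
\end{lemma}

\begin{proof}
The section $\iota$ identifies the pull-back of $Q$ to $S$ with the pull-back $H$ of $\Omega^\infty\cA$. The fibres of $H$ are connected. The class $o$ becomes a map $\Sus H\to\cE$ over $S$, and so defines an additive map $R(H)\to\cE^0(S)$. The left hand side is the image of $[w]^k[w']^{k'}$. The elements $[w]-1$ and $[w']-1$ are nilpotent by Lemma \ref{lem:nil}, so we may expand by the binomial theorem.
\end{proof}

We will use that, for fixed $i\ge1$ and a prime $\ell$, the integer $\binom ki=\frac ki\binom{k-1}{i-1}$ tends $\ell$-adically to $0$ when $k$ does.

\subsection{Evaluation at a torsion section}

The following proposition is the step which goes beyond the stable range.

\begin{proposition}\label{prop:key}
Let $q$ be an odd prime and $d$ a nowhere vanishing section of $T[q]$. Put $X:=T\setminus(0\cup d)$ and $t:=-d$, which is a section of $X$. Let $\cE$ be a spectrum over $B$. If $h\in\cE^0(X)$ vanishes on $S$, then $t^*h$ is killed by a power of $q$.
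\end{proposition}

\begin{proof}
The space $T\setminus d$ is the union of $X$ and a disc bundle around the zero section, and their intersection is equivalent to $S$. By the Mayer--Vietoris sequence, $h$ extends to a class on $T\setminus d$ which vanishes on the disc bundle. By Proposition \ref{prop:onepole}, this class extends further to some $\tilde h\in\cE^0(T)$. We have $0^*\tilde h=0$ and $t^*\tilde h=t^*h$. Now apply Corollary \ref{cor:values}.
\end{proof}

\subsection{The Goodwillie tower of the sphere bundle}

Let $P_k$ be the $k$-th Goodwillie approximation to the identity functor of \emph{unbased} spaces. It agrees with the usual one once a base point is chosen. We need the following facts.

\begin{enumerate}
\item[(G1)] $P_1Y$ is the homotopy fibre of $\Omega^\infty\Sus Y\to\Omega^\infty\bS$ over $1$. For $m\ge2$, the map $S^m\to P_kS^m$ is $((k+1)(m-1)+1)$-connected. See \cite[\S1]{Goodwillie} and \cite{AM}.
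\item[(G2)] For $k\ge2$ there are a functor $\cR_k$ from spaces to spectra and a natural map $P_{k-1}Y\to\Omega^\infty\cR_kY$ whose homotopy fibre over $0$ is $P_kY$. See \cite[\S2]{Goodwillie}, and for the unbased form \cite[Theorem 6.1.2.4 and Corollary 6.1.2.9]{Lurie}.
\item[(G3)] One has $\cR_2S^m\simeq\Sigma^\infty(S^m\wedge S^m)_{h\Sigma_2}$. If $m$ is odd, the homotopy groups of $\cR_2S^m$ are finite $2$-groups and those of $\cR_3S^m$ are finite $3$-groups \cite[\S3]{AM}. If $m$ is even, the homotopy groups of $\cR_2S^m$ are finitely generated. Rationally there is then only one of them, of dimension one and in degree $2m$.
\end{enumerate}

We apply these functors to the fibres of $S$. We get $P_1S=Q$, spectra $\cR_kS$ over $B$, and classes
\[
o_k\in(\cR_kS)^0(P_{k-1}S).
\]
A section of $P_{k-1}S$ lifts to $P_kS$ if and only if the pull-back of $o_k$ along it is zero. It is important that the spectra $\cR_kS$ live over $B$, and not merely over $P_{k-1}S$.

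\begin{lemma}\label{lem:obstruction}
There are a spectrum $\cE$ over $B$ and a class $o\in\cE^0(Q)$ with $\iota^*o=0$, which have the following properties.
\begin{enumerate}
\item If $n$ is even, the homotopy groups of $\cE$ are finite of order dividing a power of $6$. If $\dim B\le4n-7$ and there is a stable section $z$ over $B$ with $z^*o=0$, then $S$ has a section.
\item If $n$ is odd, the homotopy groups of $\cE$ are finitely generated, and the rationalization of $\cE$ is the constant spectrum $\Sigma^{2m}H\QQ$. If $\dim B\le3n-5$ and there is a stable section $z$ over $B$ with $z^*o=0$, then $S$ has a section.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be odd. Take $\cE:=\cR_2S$ and $o:=o_2$. The monodromy acts on the rational homotopy of $\cE$ by the square of the orientation character, hence trivially. If $z^*o=0$, then $z$ lifts to $P_2S$. By (G1) the map $S\to P_2S$ is $(3n-5)$-connected on fibres, so $z$ lifts to $S$.

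Let $n$ be even. By (G3), the fibres of $P_2S\to Q$ are simply connected and their homotopy groups are finite $2$-groups. So $\Sus P_2S\to\Sus Q$ becomes an equivalence after inverting $2$. As $2$ is invertible on $\cR_3S$, the class $o_3$ is the pull-back of a unique class $o_3'$ on $Q$. Take
\[
\cE:=\cR_2S\times\cR_3S,\qquad o:=(o_2,o_3').
\]
A map to $Q$ over $B$ lifts to $P_3S$ if and only if it pulls $o$ back to zero. By (G1) the map $S\to P_3S$ is $(4n-7)$-connected on fibres.

In both cases $\iota^*o=0$, because $\iota$ lifts to every $P_kS$.
\end{proof}

From now on $\cE$ and $o$ are as in this lemma. They are compatible with passing to coverings of $B$.

\subsection{Bundles of even rank}

\begin{theorem}\label{thm:even}
Let $n\ge4$ be even and $\dim B\le4n-7$. Suppose that $T[2]$ and $T[5]$ have nowhere vanishing sections. Then $V$ has a nowhere vanishing section. In particular, without this hypothesis it has one on a covering of degree $(2^n-1)(5^n-1)$.
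\end{theorem}

\begin{proof}
By Theorem \ref{thm:stable} there is a stable section $z_0$ over $B$. Put $u:=\iota-z_0$. By Lemma \ref{lem:polynomial} and $\iota^*o=0$, we have
\[
(\iota+ku)^*o=\sum_{i\ge1}\binom ki c_i ,
\]
where the $c_i$ lie in a finite group of order dividing a power of $6$. So there is a power $M$ of $6$ such that this expression vanishes whenever $M\mid k$.

Let $d$ be a nowhere vanishing section of $T[5]$, and put $X:=T\setminus(0\cup d)$. Choose a large power $\lambda$ of $5$ with $\lambda\equiv1\bmod M$. By \eqref{eq:resone} and Proposition \ref{prop:pol}, the class $\lambda u$ extends to a stable polylogarithm $g\in\cA^0(X)$. The stable section $f:=z_0+g$ over $X$ satisfies
\[
f|_S=z_0+\lambda u=\iota+(\lambda-1)u .
\]
Hence $f^*o$ vanishes on $S$.

Put $t:=-d$ and $z:=t^*f$. By Proposition \ref{prop:key}, the class $z^*o$ is killed by a power of $5$. It is also killed by a power of $6$, so it is zero. Lemma \ref{lem:obstruction} now gives a section of $S$.
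\end{proof}

\subsection{Bundles of odd rank}

For odd $n$ the obstruction has a rational part. We control it with the antipodal map.

\begin{theorem}\label{thm:odd}
Let $n\ge3$ be odd and $\dim B\le3n-5$. Then $V$ has a nowhere vanishing section on the covering of $B$ which trivializes $T[6q]$, for every sufficiently large prime $q$.
\end{theorem}

\begin{proof}
We first pass to the covering which trivializes $T[6]$. Then $V$ is orientable, and by Theorem \ref{thm:stable} there is a stable section $z_0$ over $B$.

\emph{Step 1: the antipodal map.} Let $a$ be the antipodal involution of $S$. It acts on $Q$ and on $\cA$. On $\cA$ it is multiplication by an element of $R_0$ of rank $-1$, which we write as $1-\rho$. Thus $\rho-2$ has rank $0$, and hence finite order.

For a stable section $f$ over any space and $k\in\ZZ$, we put
\[
y(f):=f-af,\qquad f_k:=f+k\,y(f).
\]
As $a\,y(f)=-y(f)$, we have
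\begin{equation}\label{eq:iterate}
y(f_k)=(1+2k)\,y(f),\qquad (f_j)_k=f_{j+k+2jk}.
\end{equation}
By \eqref{eq:resone} we have $\res y(\iota)=1-(1-\rho)=\rho$.

\emph{Step 2: the classes $\iota_k^*o$ are torsion.} Let $\eta\in H^m(Q,\QQ)$ be the Hurewicz image of $y(\mathrm{id}_Q)$. On each fibre it restricts to a generator of the polynomial ring $H^*(\Omega^\infty\Sigma^\infty S^m,\QQ)$. By the Leray--Hirsch theorem, the image of $o$ in $H^{2m}(Q,\QQ)$ can be written as
\[
\alpha\eta^2+\beta\eta+\delta,\qquad \alpha,\beta,\delta\in H^*(B,\QQ).
\]

The class $e:=\iota^*\eta$ satisfies $a^*e=-e$, and $1,e$ form a basis of $H^*(S,\QQ)$ over $H^*(B,\QQ)$. So the anti-invariant part of $H^m(S,\QQ)$ is $\QQ e$. It contains the Euler class of the vertical tangent bundle of $S$, which is non-zero on the fibres. The square of this Euler class is the Pontryagin class $\pi^*p_{m/2}(V)$, and it vanishes rationally because $V$ is flat. Therefore $e^2=0$.

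Now $\iota^*o=0$ gives $\beta e+\delta=0$, and so $\beta=\delta=0$. By \eqref{eq:iterate}, the rational image of $\iota_k^*o$ is $\alpha(1+2k)^2e^2=0$.

By Lemma \ref{lem:polynomial} we have $\iota_k^*o=\sum_{i\ge1}\binom ki c_i$. The $c_i$ are integral combinations of values of this function, so they are torsion. Hence there is an integer $M\ge1$ such that
\begin{equation}\label{eq:M}
\iota_k^*o=0\quad\text{and}\quad k\rho=2k\qquad\text{whenever }M\mid k .
\end{equation}

\emph{Step 3: the polylogarithm.} Let $q$ be any prime not dividing $2M$. We pass to the covering which trivializes $T[q]$. The relations \eqref{eq:M} remain true there. Let $d$ be a nowhere vanishing section of $T[q]$, and put $t:=-d$.

Choose $j$ divisible by $M$ such that $1+2j$ is divisible by a large power of $q$. The class $\iota_j-z_0$ has residue $1+j\rho=1+2j$. By Proposition \ref{prop:pol}, $\iota_j$ extends to a stable section $f$ over $T\setminus(0\cup d)$. Put $z:=t^*f$.

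Let $M\mid k$. By \eqref{eq:iterate} and \eqref{eq:M}, the class $f_k^*o$ vanishes on $S$. Proposition \ref{prop:key} then shows that $z_k^*o$ is killed by a power of $q$.

\emph{Step 4: the prime $q$.} Write $\pi^*z=\iota+w$ with $w\in\cA^0(S)$. For $M\mid k$ we have
\[
\pi^*z_k=\iota+k\,y(\iota)+(1+k\rho)w=\iota+k\,y(\iota)+(1+2k)w .
\]
Let $q^b$ kill the $q$-primary torsion of the finitely generated group $\cE^0(S)$. Choose $k$ divisible by $M$ such that $1+2k$ is divisible by a sufficiently large power of $q$. By Lemma \ref{lem:polynomial} and \eqref{eq:M},
\[
\pi^*(z_k^*o)\equiv\iota_k^*o=0\pmod{q^b\cE^0(S)}.
\]
A torsion element of $q^b\cE^0(S)$ has order prime to $q$. Together with Step 3 this gives $\pi^*(z_k^*o)=0$. As $\gamma=0$, the map $\pi^*$ is injective, so $z_k^*o=0$. Lemma \ref{lem:obstruction} now gives a section of $S$.
\end{proof}

\begin{remark}\label{rem:limit}
The proofs show that the obstruction vanishes on one value $t^*f$ of the polylogarithm. They do not show that it vanishes on $f$ itself, so the argument cannot simply be repeated with the next layer of the tower. A torsion class on $T$ which vanishes at $0$ can be killed by pulling back along multiplication by an integer. But this creates further poles, and then Proposition \ref{prop:onepole} no longer applies.
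\end{remark}

\section{Applications to arithmetic groups and Siegel modular varieties}

For $N\ge3$, let $\Gamma$ be the principal congruence subgroup of level $N$ in $\GL_n(\ZZ)$ or in $\Sp_{2g}(\ZZ)$. By Borel and Serre \cite{BS}, it is the fundamental group of a finite aspherical complex, and its cohomological dimension is $n(n-1)/2$ or $g^2$ respectively. If this number is at least $3$, there is such a complex of exactly this dimension \cite[Theorem VIII.7.1]{Brown}.

\subsection{Flat bundles of small rank}

\begin{theorem}\label{thm:small}
Let $1\le n\le6$. There is an integer $N$ with the following property. For every CW complex $Y$ and every local system $L$ on $Y$ of free abelian groups of rank $n$, the bundle $L\otimes\RR$ has a nowhere vanishing section on the finite covering which trivializes $L/NL$. For even $n$ one can take $N=10$.
\end{theorem}

\begin{proof}
On that covering the bundle is pulled back from a classifying space $B$ of the principal congruence subgroup of level $N$. So it suffices to find a section over $B$.

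For $n\le2$ and $N=10$ the group is trivial or free and the bundle is orientable. Hence the bundle is trivial.

For $n=4$ and $n=6$ we take $N=10$, and $B$ has dimension $6$ and $15$ respectively. The bounds in Theorem \ref{thm:even} are $9$ and $17$.

For $n=3$ and $n=5$ we start with the subgroup of level $6$, whose classifying space has dimension $3$ and $10$ respectively. The bounds in Theorem \ref{thm:odd} are $4$ and $10$, so we can take $N=6q$ for a large prime $q$.
\end{proof}

\subsection{Symplectic monodromy and the Hodge bundle}

\begin{theorem}\label{thm:symplectic}
Let $1\le g\le7$. Every flat real vector bundle over a CW complex whose monodromy lies in the principal congruence subgroup of level $10$ of $\Sp_{2g}(\ZZ)$ has a nowhere vanishing section.
\end{theorem}

\begin{proof}
It is again enough to treat the classifying space. The case $g=1$ is contained in Theorem \ref{thm:small}. For $g\ge2$ the classifying space can be taken of dimension $g^2$. With $n=2g$, the inequality $g^2\le4n-7$ reads $(g-1)(g-7)\le0$. So Theorem \ref{thm:even} applies.
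\end{proof}

\begin{corollary}
Let $1\le g\le7$, and let $N$ be a multiple of $10$. On the moduli space of complex principally polarized abelian varieties of dimension $g$ with full level $N$ structure, the Hodge bundle has a nowhere vanishing continuous section. Thus it splits off a trivial line bundle topologically.
\end{corollary}

\begin{proof}
For a complex abelian variety $A$, taking real parts identifies $H^0(A,\Omega^1)$ with $H^1(A,\RR)$. So the real bundle underlying the Hodge bundle is flat, and its monodromy is as in Theorem \ref{thm:symplectic}.
\end{proof}

\end{document}
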